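\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Hamiltonization of the rubber ball]{HAMILTONIZATION OF THE RUBBER BALL
ROLLING OVER A SPHERE IN $\R^n$: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jovanovi\'c's theorem on the Chaplygin Hamiltonization
of a balanced ball that rolls without slipping and twisting over a fixed sphere
in $\R^n$. The reduced equation is read off from the Lagrange--d'Alembert
principle. For the special inertia operator, polar coordinates and a change of
time turn it, term by term, into the geodesic equation of a metric conformal to
the round one.
\end{abstract}

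\maketitle

\tableofcontents

\section{Introduction}

A nonholonomic system is specified by a configuration manifold $Q$, a Lagrangian
$L$, and a nonintegrable distribution $\mathcal D\subset TQ$. Its motions are the
paths tangent to $\mathcal D$ that obey the Lagrange--d'Alembert principle
\begin{equation}\label{LdA}
\Big(\frac{d}{dt}\frac{\partial L}{\partial\dot q}
-\frac{\partial L}{\partial q},\,\delta q\Big)=0
\qquad\text{for all }\delta q\in\mathcal D_q .
\end{equation}
As a rule these equations are not Hamiltonian. Chaplygin \cite{Ch} observed that,
once a symmetry is factored out, they may become Hamiltonian in a new time
$d\tau=\nu\,dt$. The function $\nu$ of the reduced position is then called a
\emph{reducing multiplier}.

One example is the \emph{rubber ball}, a balanced ball that rolls without
slipping and twisting. In $\R^3$ it was Hamiltonized by Ehlers, Koiller,
Montgomery and Rios \cite{EKMR} for rolling over a plane, and by Koiller and
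Ehlers \cite{KE} for rolling over a sphere. In $\R^n$, for special inertia
operators, Fedorov and Jovanovi\'c \cite{FJ} treated the related Veselova problem,
and Jovanovi\'c treated the rubber ball over a hyperplane \cite{Jo1} and over a
sphere \cite{Jo2}. The last result is our subject. It underlies the integrable
cases found by Gaji\'c and Jovanovi\'c \cite{GJ1,GJ2}, and it has been extended to
a ball with a gyroscope \cite{DGJ}.

In \cite{Jo2} the reduced equations are derived from the momentum mapping and the
curvature of $\mathcal D$, and the multiplier is suggested by an invariant measure.
The Hamiltonian vector field of the expected metric is then computed with two
Lagrange multipliers and compared with the reduced one. Another route to such
results is the $\phi$-simplicity criterion of Garc\'ia-Naranjo and Marrero
\cite{GN,GM}. There one computes the gyroscopic tensor of the system, checks that
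it has a particular form, and applies a general Hamiltonization theorem. The
result of \cite{FJ} is reproved in this way in \cite{GM}, where the criterion is
conjectured to cover \cite{Jo2} as well.

\subsection{Result and outline of the paper}
We reprove the theorem of \cite[Section 5]{Jo2}, in every dimension and for every
ratio of the radii. The reduced motion takes place on the unit sphere
$S^{n-1}\ni\gamma$, and the special inertia operator is defined by a positive
diagonal matrix $A$. The proof consists in writing the vector $A^{1/2}\gamma$ in
polar coordinates,
\begin{equation}\label{polar}
A^{1/2}\gamma=Rx,\qquad R=\sqrt{(A\gamma,\gamma)},\qquad |x|=1 .
\end{equation}
The reduced equation then has three terms, from which the matrix $A$ has
disappeared, and in the new time they add up to a geodesic equation.

The mapping $\gamma\mapsto x$ is due to Gaji\'c and Jovanovi\'c
\cite[Section 5]{GJ1}. They quote the theorem from \cite{Jo2} and then use this
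mapping to show that the resulting metric is conformal to the round one. Our
observation is that the same mapping, applied directly to \eqref{LdA}, proves the
theorem. No curvature, gyroscopic tensor, invariant measure, or Hamiltonization
criterion is needed, and no Hamiltonian vector field is computed. We use only the
elementary Lagrangian and Hamiltonian formalism.

In Section 2 we obtain the reduced equation from \eqref{LdA}
(Proposition \ref{reduced}). In Section 3 we identify it with the first order
system for which the theorem is stated in \cite{Jo2}
(Proposition \ref{momenta}), and we prove the theorem (Theorem \ref{main}). Both
propositions are known from \cite{Jo2}, and we prove them here to keep the paper
self-contained. The Hamiltonization itself is the passage from \eqref{three} to
\eqref{EL}.

\section{The rubber ball in $\R^n$}

\subsection{Kinematics}
Let $(\cdot,\cdot)$ be the Euclidean product in $\R^n$. Put
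$u\wedge v=uv^T-vu^T\in so(n)$ and $\langle X,Y\rangle=-\frac12\tr(XY)$ for
$X,Y\in so(n)$. Then
\begin{gather}
(u\wedge v)w=(v,w)u-(u,w)v,\qquad \langle X,u\wedge v\rangle=-(Xu,v),
\label{alg}\\
\langle u\wedge v,w\wedge z\rangle=(u,w)(v,z)-(u,z)(v,w).\label{gram}
\end{gather}

The ball has radius $\rho$ and mass $m$, and its mass center is its geometric
center. The fixed sphere has radius $\sigma$ and is centered at the origin. Upper
signs below refer to external contact. Lower signs refer to internal contact,
where either the ball lies inside the sphere ($\rho<\sigma$) or it is a shell
enclosing the sphere ($\rho>\sigma$). Set
\[
\epsilon=\frac{\sigma}{\sigma\pm\rho},\qquad D=m\rho^2 .
\]

Let $g\in SO(n)$ be the attitude of the ball and $\omega=g^{-1}\dot g$ its angular
velocity. Let $\gamma\in S^{n-1}$ be the outward normal of the fixed sphere at the
contact point, written in the frame of the ball. The center of the ball is at
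$\mathbf r=(\sigma\pm\rho)g\gamma$. The no-slip and no-twist conditions are
$\dot{\mathbf r}=\pm\rho\, g\omega\gamma$ and $\omega\in\gamma\wedge\R^n$. Thus
$\mathcal D$ consists of the velocities
\begin{equation}\label{dist}
(\omega,\dot{\mathbf r})=(\gamma\wedge\xi,\ \mp\rho\,g\xi),\qquad \xi\perp\gamma .
\end{equation}
Comparison with $\dot{\mathbf r}=(\sigma\pm\rho)g(\omega\gamma+\dot\gamma)$ gives
$\dot\gamma=\epsilon\xi$. So, along a path tangent to $\mathcal D$,
\begin{equation}\label{lift}
\omega=\epsilon^{-1}\gamma\wedge\dot\gamma,\qquad
\dot{\mathbf r}=\mp\rho\,\epsilon^{-1}g\dot\gamma .
\end{equation}
Conversely, \eqref{lift} recovers such a path from any curve $\gamma(t)$ and an
initial value of $g$.

\subsection{Dynamics and reduction}
The Lagrangian is
$L=\frac12\langle\mathbb I\omega,\omega\rangle+\frac m2|\dot{\mathbf r}|^2$, where
$\mathbb I$ is the inertia operator. A variation $\delta g=g\eta$ gives
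$\delta\omega=\dot\eta+[\omega,\eta]$. Hence, for the displacements \eqref{dist},
the principle \eqref{LdA} reads
\[
\langle\mathbb I\dot\omega,\gamma\wedge\xi\rangle
-\langle\mathbb I\omega,[\omega,\gamma\wedge\xi]\rangle
+m(\ddot{\mathbf r},\mp\rho\,g\xi)=0,\qquad \xi\perp\gamma .
\]
By \eqref{lift} we have $\dot\omega=\epsilon^{-1}\gamma\wedge\ddot\gamma$ and
$\omega\gamma=-\epsilon^{-1}\dot\gamma$, while $\omega\xi$ and $\omega\dot\gamma$
are parallel to $\gamma$. Therefore
\begin{align*}
[\omega,\gamma\wedge\xi]&=(\omega\gamma)\wedge\xi+\gamma\wedge(\omega\xi)
=-\epsilon^{-1}\dot\gamma\wedge\xi,\\
m(\ddot{\mathbf r},\mp\rho\,g\xi)&=D\epsilon^{-1}(\ddot\gamma+\omega\dot\gamma,\xi)
=D\langle\dot\omega,\gamma\wedge\xi\rangle .
\end{align*}
Put $\mathbf I=\mathbb I+D\,\mathrm{Id}$. Since
$\langle\omega,\dot\gamma\wedge\xi\rangle=0$, we may replace $\mathbb I$ by
$\mathbf I$ in the middle term. Multiplication by $\epsilon^2$ gives the following
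statement.

\begin{prop}\label{reduced}
A path tangent to $\mathcal D$ is a motion of the rubber ball if and only if
\begin{equation}\label{red}
\epsilon\langle\mathbf I(\gamma\wedge\ddot\gamma),\gamma\wedge\xi\rangle
+\langle\mathbf I(\gamma\wedge\dot\gamma),\dot\gamma\wedge\xi\rangle=0
\qquad\text{for all }\xi\in T_\gamma S^{n-1}.
\end{equation}
\end{prop}

From here on $\epsilon$ may be any nonzero real number. The value $\epsilon=1$ is
the limit $\sigma\to\infty$ of rolling over a hyperplane.

\section{Hamiltonization of the reduced system}

\subsection{The special inertia operator}
Let $A=\diag(a_1,\dots,a_n)$ with $a_i>0$, and let $E_1,\dots,E_n$ be the standard
basis of $\R^n$. The inertia operator considered in \cite{Jo2} is
\begin{equation}\label{op}
\mathbb I(E_i\wedge E_j)=(a_ia_j-D)E_i\wedge E_j,\qquad\text{that is,}\qquad
\mathbf I(u\wedge v)=Au\wedge Av .
\end{equation}
With $R^2=(A\gamma,\gamma)$, the kinetic energy
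$\frac12\langle\mathbf I\omega,\omega\rangle$ and the corresponding momentum are
\begin{align}
L_{red}(\gamma,\dot\gamma)&=\tfrac12\epsilon^{-2}
\big(R^2(A\dot\gamma,\dot\gamma)-(A\gamma,\dot\gamma)^2\big),\notag\\
p=\partial L_{red}/\partial\dot\gamma&=\epsilon^{-2}
\big(R^2A\dot\gamma-(A\gamma,\dot\gamma)A\gamma\big).\label{Leg}
\end{align}
Note that $(p,\gamma)=0$. We identify $T^*S^{n-1}$ with
$\{(\gamma,p):|\gamma|=1,\ (p,\gamma)=0\}$, the Liouville form being
$(p,d\gamma)$.

\begin{prop}\label{momenta}
For the operator \eqref{op}, the transformation \eqref{Leg} takes \eqref{red} to
the system
\begin{align}
\dot\gamma&=\frac{\epsilon^2}{R^2}\big(A^{-1}p-(p,A^{-1}\gamma)\gamma\big),
\label{dotg}\\
\dot p&=\frac{\epsilon(1-\epsilon)}{R^4}
\big((p,A^{-1}p)A\gamma+R^2(p,A^{-1}\gamma)p\big)
-\frac{\epsilon}{R^2}(p,A^{-1}p)\gamma .\label{dotp}
\end{align}
\end{prop}

\begin{proof}
Pairing \eqref{Leg} with $A^{-1}\gamma$ gives
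$(A\gamma,\dot\gamma)=-\epsilon^2(p,A^{-1}\gamma)$. Hence \eqref{dotg} is the
inverse of \eqref{Leg}, and $(p,\dot\gamma)=\epsilon^2R^{-2}(p,A^{-1}p)$. For
$M=A\gamma\wedge A\dot\gamma=\epsilon^2R^{-2}A\gamma\wedge p$ we get
\[
M\gamma=-\epsilon^2p,\qquad
M\dot\gamma=\epsilon^4R^{-4}\big((p,A^{-1}p)A\gamma+R^2(p,A^{-1}\gamma)p\big).
\]
By \eqref{alg}, equation \eqref{red} says that
$\epsilon\dot M\gamma+M\dot\gamma=-\epsilon^3\dot p+(1-\epsilon)M\dot\gamma$ is
parallel to $\gamma$. This is \eqref{dotp} modulo $\gamma$. The remaining
component of \eqref{dotp} holds automatically, as both sides have scalar product
$-(p,\dot\gamma)$ with $\gamma$.
\end{proof}

\subsection{The reducing multiplier}

\begin{thm}[Jovanovi\'c \cite{Jo2}]\label{main}
Let the inertia operator be \eqref{op}, and let
\[
d\tau=\nu\,dt,\qquad \nu=\epsilon(A\gamma,\gamma)^{\frac1{2\epsilon}-1}.
\]
In the time $\tau$, the solutions of \eqref{red} are exactly the affinely
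parametrized geodesics of the metric
\begin{equation}\label{metric}
ds^2=(A\gamma,\gamma)^{\frac1\epsilon-2}
\big((A\,d\gamma,d\gamma)(A\gamma,\gamma)-(A\gamma,d\gamma)^2\big)
\end{equation}
on $S^{n-1}$. With the new momentum $\tilde p=\nu p$, the system \eqref{dotg},
\eqref{dotp} becomes the geodesic flow of \eqref{metric} on $T^*S^{n-1}$, that is,
the canonical Hamiltonian system of
\[
H=\tfrac12(A\gamma,\gamma)^{1-\frac1\epsilon}(\tilde p,A^{-1}\tilde p).
\]
\end{thm}

\begin{proof}
Write $y=A^{1/2}\gamma=Rx$ as in \eqref{polar}, and put $f=R^{1/\epsilon}$. The
mapping $\gamma\mapsto x$ is a diffeomorphism of $S^{n-1}$, with inverse
$x\mapsto A^{-1/2}x/|A^{-1/2}x|$. Let $\delta$ denote the derivative along
$\xi\in T_\gamma S^{n-1}$. Then $\delta x$ ranges over $T_xS^{n-1}$, and
\begin{gather*}
y\wedge\dot y=R^2\,x\wedge\dot x,\qquad y\wedge\delta y=R^2\,x\wedge\delta x,\\
\dot y\wedge\delta y=R\,x\wedge(\dot R\,\delta x-\delta R\,\dot x)
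+R^2\,\dot x\wedge\delta x .
\end{gather*}
In particular, the metric \eqref{metric} is
$R^{2/\epsilon-4}\langle y\wedge dy,y\wedge dy\rangle=f^2|dx|^2$.

By \eqref{gram} and \eqref{op}, the left-hand side of \eqref{red} is
$\epsilon\langle y\wedge\ddot y,y\wedge\delta y\rangle
+\langle y\wedge\dot y,\dot y\wedge\delta y\rangle$. Here
$y\wedge\ddot y=x\wedge\frac d{dt}(R^2\dot x)$, and $\dot x,\delta x\perp x$. So,
by \eqref{gram}, it equals
\begin{equation}\label{three}
\epsilon R^2\Big(\frac d{dt}(R^2\dot x),\delta x\Big)
+R^3\dot R\,(\dot x,\delta x)-R^3|\dot x|^2\,\delta R .
\end{equation}
The definitions of $\tau$ and $f$ say that
$R^2\frac d{dt}=\epsilon f\frac d{d\tau}$ and $dR/R=\epsilon\,df/f$. With a prime
for $d/d\tau$, the three terms of \eqref{three} become
\[
\epsilon^3f\big((fx')',\delta x\big),\qquad \epsilon^3ff'(x',\delta x),\qquad
-\epsilon^3f|x'|^2\,\delta f .
\]
Their sum is
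\begin{equation}\label{EL}
\epsilon^3\Big(\big((f^2x')',\delta x\big)-\tfrac12|x'|^2\,\delta(f^2)\Big),
\end{equation}
which is $\epsilon^3$ times the Euler--Lagrange expression of
$L^*=\frac12f^2|x'|^2$ on the unit sphere. This proves the first assertion.

In the variable $\gamma$ we have $L^*(\gamma,\gamma')=L_{red}(\gamma,\nu\gamma')$.
So the momentum of $L^*$ is $\nu p=\tilde p$, and its Hamiltonian is
$\frac12(p,\dot\gamma)=\frac12\epsilon^2R^{-2}(p,A^{-1}p)=H$. The second assertion
now follows from Proposition \ref{momenta} and the Legendre transformation.
\end{proof}

\begin{remark}
The multiplier does not have to be known in advance. The function $R^{1/\epsilon}$
is an integrating factor for the first two terms of \eqref{three}, whose sum is
$\epsilon R^{2-1/\epsilon}\big(\frac d{dt}(R^{2+1/\epsilon}\dot x),\delta x\big)$.
Requiring the momentum $R^{2+1/\epsilon}\dot x$ to be a constant multiple of
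$f^2x'$ gives $\nu=\mathrm{const}\cdot R^{1/\epsilon-2}$.
\end{remark}

\begin{remark}
Since $R^{-2}=(A^{-1}x,x)$, the metric appears in the proof as
$(A^{-1}x,x)^{-1/\epsilon}|dx|^2$. This is the form used in \cite{GJ1} to relate
the rubber ball, through the Maupertuis principle, to the Neumann system
($\epsilon=-1$) and to the Braden system ($\epsilon=1$).
\end{remark}

\end{document}
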